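\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sG}{\mathscr G}
\newcommand{\Gall}{{\mathscr G}_{\rm all}}
\newcommand{\rd}{\mathrm d}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Minimax estimation in networks of infinite-server queues\\
with nonstationary Poisson input}
\author{Claude}
\date{Autonomous unpublished manuscript}
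\maketitle

\begin{abstract}
\noindent This paper determines what unlabelled transition data reveal about
individual customers in a network of infinite-server queues. Routes and service
times may have an arbitrary joint law, only some links need be monitored, and $n$
periods are observed at load $\lambda$. We show that dependence among $k$
transitions of one customer becomes visible when $n$ reaches $\lambda^{k-2}$, and
not earlier. For every continuous functional we find the exact limit of the
minimax risk in each range $\lambda^{k-2}\ll n\ll\lambda^{k-1}$. For a linear
functional the limit is the error of best uniform approximation by $k$-wise
interactions, whatever the shape of the arrival rate. The lower bounds rest on a
two-sided estimate of the Hellinger distance that is uniform in $n$ and $\lambda$.
The same estimate shows that cumulant estimators are minimax up to a constant over
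regular convex classes, and it gives the minimax rate for the joint density of the
service times in a tandem network.
\end{abstract}

\section{Introduction}

A sensor in a service network usually registers that a customer has passed, but
not which customer it was. We ask how much such data say about the journey of a
single customer, and how the answer changes as the network gets busier.
Goldenshluger and Koops \cite{GK} studied this question for one $M_t/G/\infty$
queue and derived upper bounds on the risk. We treat networks with arbitrary
routing and dependent service times, and we prove matching upper and lower bounds.

\paragraph{Networks of infinite-server queues}
Customers enter according to a Poisson process of rate $\lambda\ell(t)$. We call
$\lambda$ the load and $\ell$ the arrival profile. They then move through the
network independently of each other; see \cite{MW} for the probabilistic theory.
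The route of a customer, together with the service times along it, is called an
itinerary. Its law $G$ is the unknown object. We assume neither Markov routing nor
independence of the successive service times of a customer.

\paragraph{Statistical problem}
We use the observation scheme of \cite{GK}: the system starts empty and is watched
during $[0,T)$, and this is repeated independently $n$ times. The data are the
epochs at which the monitored links are crossed. A higher load supplies more
customers, but it also makes it harder to tell which crossings belong together.
The problem is to find the balance between these two effects.

\paragraph{Applications}
The following questions concern several transitions of the same customer.
\begin{itemize}
\item \textit{Traffic:} From detectors along a road, one wants the joint law of
the travel times on successive segments, or the fraction of vehicles that pass
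every checkpoint on time.
\item \textit{Communication systems:} In network tomography \cite{Vardi} one wants
the probabilities of entire routes, while only traffic on links is measured.
\item \textit{Privacy:} An operator who releases unlabelled time stamps may want to
know which features of the itinerary law remain hidden from every method of
analysis.
\end{itemize}

\paragraph{Contribution of the paper}
Our main result is Theorem~\ref{th:main}. Let $\theta$ be any weakly continuous
functional of $G$. Let $\omega_k(\theta)$ be half the largest difference in
$\theta$ between two laws that agree on all groups of at most $k$ monitored
transitions. Then the minimax root mean squared error over all itinerary laws
satisfies
\[
 \cR_{n,\lambda}\;\to\;\omega_k(\theta)
 \qquad\text{whenever}\qquad \lambda^{k-2}\ll n\ll\lambda^{k-1}.
\]
As a function of $\log n/\log\lambda$, the limiting risk is therefore a staircase
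with steps at integers. If $\theta(G)=\int\phi\,\rd G$, the height $\omega_k$ is
the uniform distance from $\phi$ to the sums of $k$-wise interactions. So the
number of periods needed for a given accuracy is a power of the load, and the
exponent is read off from an approximation problem. The single queue of \cite{GK}
lies on the first level, where heavy traffic helps. On the second level it makes no
difference to the number of periods needed, and from the third level on it hurts.

The lower bound must cover all procedures, including those that use exact epochs
to match transitions. It comes from Theorem~\ref{th:hellinger}. Under boundedness
and positivity conditions, the squared Hellinger distance between two data
distributions is of order
\[
 \min\Big\{1,\;n\sum_{j\ge1}\lambda^{2-j}\|\Delta_j\|^2\Big\},
\]
where $\Delta_j$ is the difference of the $j$th moment densities of one customer's
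transitions and the norm is that of $L_2$. This holds for all $n$ and $\lambda$,
uniformly over an infinite-dimensional set of pairs. We deduce that the linear
functional strategy of \cite{GK}, applied to cumulants of all orders, is minimax
up to a constant (Theorem~\ref{th:convex}). We also find the minimax rate for the
joint density of $d$ service times in tandem (Theorem~\ref{th:tandem}).

Throughout, the arrival rate is known and constants depend on the network. We do
not treat one long stationary path. When $n$ is of exact order $\lambda^{k-1}$ we
give bounds on the risk, but not its limit.

\paragraph{Existing literature}
Estimation for one stationary infinite-server queue goes back to Brown
\cite{Brown}; see also \cite{BP,G16,G18}. For networks, \cite{WL} uses
cross-spectra and \cite{GMRW} uses first and second moments of the population
vector. These works construct and analyse estimators. We know of no earlier
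minimax theory for networks. Higher cumulants of link counts were proposed for
tomography in \cite{LEM}.

Second-order phenomena for unmatched pairs are studied under the name of the
broken sample problem \cite{BH,JWX}. In particular, \cite{BSS} gives parametric
error bounds that are uniform in the batch size.

That matching more moments costs higher powers of a large parameter is known in
other models. Duval \cite{Duval} uses this for real-valued compound Poisson
increments, and \cite{BNR} for multi-reference alignment. The recent preprint
\cite{tables} makes such a comparison for marginal tables of a batch of
finite-valued records, that is, for count laws on a fixed finite lattice. We claim
no novelty for the exponent in finite dimension. What is new here is the uniform
$L_2$ estimate for continuous-time data, where there is no finite-dimensional local
limit theorem to appeal to, and the minimax theory built on it. We also borrow the
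duality between moment matching and best approximation (see \cite{LNS}), the
modulus of continuity of Donoho and Liu \cite{DL}, a formula for cumulants due to
Good \cite{Good}, and the Laplace transform kernels of \cite{GK}.

\paragraph{Outline}
Section~\ref{sec:process} describes the observed process and states the Hellinger
estimate. Section~\ref{sec:problems} formulates the estimation problems and
introduces the cumulant estimators. Continuous functionals are treated in
Section~\ref{sec:functionals} and the joint density in Section~\ref{sec:density}.
Section~\ref{sec:examples} contains examples, and Section~\ref{sec:proofs} the
proofs.

\section{Properties of the transition process}\label{sec:process}

Let $V$ be a finite set of nodes, let $0$ denote the outside world, and let $\cA$
be a set of arcs $(u,v)$, $u\ne v$, on $V\cup\{0\}$. Each node $v$ has a known
minimal service time $m_v\ge0$. An \emph{itinerary} is a finite or infinite
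nonempty sequence of \emph{events}
\[
 x=\big((a_0,s_0),(a_1,s_1),\dots\big),\qquad a_i\in\cA,\quad s_0=0 .
\]
The arcs form a walk that starts at $0$ and stops if it returns to $0$. The service
time $s_{i+1}-s_i$ at the head $v$ of $a_i$ is at least $m_v$. If the walk stops at
a node of $V$, the customer stays there forever.

\begin{assumption}\label{as:1}
(a) Every directed cycle in $V$ contains a node with $m_v>0$.
(b) The profile $\ell\ge0$ is integrable on $[0,T]$, and $\int_0^t\ell>0$ for all
$t\in(0,T]$.
\end{assumption}

This assumption is in force throughout. Part (a) is void for feedforward networks,
and part (b) essentially fixes the origin of time. By (a), no event occurs twice in
an itinerary, and the number of events in any bounded time interval is bounded
uniformly. Let $J$ bound the number of events with $s_i\le T$.

We say that itineraries converge if, for each $i$, their $i$th events converge in
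the one-point compactification of $\cA\times[0,\infty)$. A missing event counts as
the point at infinity. The set $\cX$ of itineraries is then closed in a countable
product of compact metric spaces. Hence $\cX$ is compact, and so is the set $\Gall$
of all laws on $\cX$ with the weak topology.

Fix a set $\cA_0\subset\cA$ of monitored arcs and put $E=\cA_0\times[0,T)$. A
customer who arrives at time $\tau$ with itinerary $x$ leaves the \emph{record}
$w=\sum_i\delta_{(a_i,\tau+s_i)}|_E$. Let $P_G$ be the image of
$\ell(\tau)\rd\tau\,G(\rd x)$ under this map, $\tau\in[0,T)$. The records form a
Poisson process with intensity $\lambda P_G$, and we observe their sum $Y$. Its law
is denoted by $\Pi_G$. If all arcs are monitored and service times are positive,
observing $Y$ is the same as observing all the queue-length processes.

Define measures on $E^j$ by
\begin{align*}
 \int F\,\rd W_j(G)&=\int\sum^{\neq}_{i_1,\dots,i_j}
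 F\big((a_{i_1},s_{i_1}),\dots,(a_{i_j},s_{i_j})\big)\,G(\rd x),\\
 \int F\,\rd M_j(G)&=\int_0^T\ell(\tau)\int\sum^{\neq}_{i_1,\dots,i_j}
 F\big((a_{i_1},\tau+s_{i_1}),\dots,(a_{i_j},\tau+s_{i_j})\big)\,G(\rd x)\,\rd\tau .
\end{align*}
The sums run over distinct indices, and $F$ is taken to be zero outside $E^j$. Thus
$W_j$ describes groups of $j$ monitored events on the customer's own clock, and
$M_j$ describes them in real time. Both vanish for $j>J$.

Let $\mu$ be the measure on $E$ that equals $\ell(t)\rd t$ on arcs leaving $0$ and
$\rd t$ on the other arcs. Norms of functions on $E^j$ are those of
$L_2(\mu^{\otimes j})$. When $M_j(G')-M_j(G)$ has a density $\Delta_j$ with respect
to $\mu^{\otimes j}$ for each $j$, put
\[
 D_\lambda^2(G,G')=\sum_{j=1}^J\lambda^{2-j}\|\Delta_j\|^2 .
\]

A \emph{route} $r=(a_0,\dots,a_d)$ is the sequence of arcs of a finite itinerary.
The itineraries with route $r$ form a polyhedron $\cX_r\subset\bR^d$ with
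coordinates $(s_1,\dots,s_d)$. For $d=0$, Lebesgue measure means a unit mass. We
use two conditions, each of which implies that the $\Delta_j$ exist and are
bounded.
\begin{itemize}
\item[(U)] For every route $r$ with $d\ge1$, the measure
$G\{x\text{ begins with the arcs of }r,\ (s_1,\dots,s_d)\in\cdot\,\}$ has a density
bounded by $b$.
\item[(L)] There are finitely many routes $r$, compact sets $\cK_r$ and $\eta>0$
such that the $\eta$-neighbourhood $\cK_r^\eta$ in the maximum norm lies in the
interior of $\cX_r$. The difference $G'-G$ is carried by $\bigcup_r\cK_r$ and has a
bounded density. Both $G$ and $G'$ dominate $b^{-1}$ times Lebesgue measure on
every $\cK_r^\eta$.
\end{itemize}

Write $H(P,Q)=\|\sqrt{\rd P}-\sqrt{\rd Q}\|_2$ for the Hellinger distance, and
$H_n(G,G')=H(\Pi_G^{\otimes n},\Pi_{G'}^{\otimes n})$.

\begin{theorem}\label{th:hellinger}
Let $n\ge1$ and $\lambda\ge1$.
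\begin{itemize}
\item[(a)] If $G$ and $G'$ satisfy (U), then
$H_n^2(G,G')\ge c\min\{1,nD_\lambda^2(G,G')\}$.
\item[(b)] If the pair $G,G'$ satisfies (L), then
$H_n^2(G,G')\le C\,nD_\lambda^2(G,G')$.
\end{itemize}
The positive constants depend only on the network, $\cA_0$, $\ell$, $T$, $b$ and,
in (b), on the sets $\cK_r$ and $\eta$.
\end{theorem}

\begin{remark}
Up to constants, two such laws are as hard to tell apart as if the density of each
$M_j(G)$ were observed in Gaussian white noise of level $(\lambda^{j-2}/n)^{1/2}$.
No smoothness is assumed, so $G'-G$ may oscillate on scales much finer than the
spacing $1/\lambda$ between events.
\end{remark}

\section{Estimation problems and cumulant estimators}\label{sec:problems}

\subsection{Formulation of estimation problems}

We observe independent copies $Y_1,\dots,Y_n$ of $Y$, and always take
$\lambda\ge1$. The minimax risk for a real functional $\theta$ over a class $\sG$
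is
\[
 \cR_{n,\lambda}[\theta;\sG]=\inf_{\tilde\theta}\sup_{G\in\sG}
 \big[\bE_G|\tilde\theta-\theta(G)|^2\big]^{1/2},
\]
where the infimum is over all measurable functions of the data. Positive constants
$c,C$ never depend on $n$ or $\lambda$, and may change from line to line. We write
$\asymp$ for two-sided bounds with such constants.

\subsection{General idea for estimator construction}

Off the diagonals, the $j$th cumulant measure of $Y$ equals $\lambda M_j(G)$.
Following Good \cite{Good}, we extract it with roots of unity. Let $F$ be a real
function on $E^j$, redefined as zero whenever two of its arguments coincide. Put
\begin{equation}\label{eq:good}
 \zeta=e^{2\pi i/j},\qquad Z=\sum_{l=1}^j\zeta^lY_l,\qquad
 \Gamma_j(F)=\frac1{j\lambda}\,{\rm Re}\int F\,\rd Z^{\otimes j}.
\end{equation}
For $n\ge j$, let $\tilde M_j(F)$ be the average of this statistic over
$\lfloor n/j\rfloor$ disjoint groups of $j$ periods.

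\begin{proposition}\label{prop:cumulant}
For every $G$ and bounded $F$,
\[
 \bE_G\tilde M_j(F)=\int F\,\rd M_j(G),\qquad
 {\rm var}_G[\tilde M_j(F)]\le C\,\frac{\lambda^{j-2}}n\,\sup F^2 .
\]
Under (U) the same holds for $F\in L_2(\mu^{\otimes j})$, with $\|F\|^2$ in place
of $\sup F^2$.
\end{proposition}

The estimators in \cite{GK} are based on first moments. The next result shows that
nothing beyond the statistics $\tilde M_j$ is needed for linear functionals.

\begin{theorem}\label{th:convex}
Let $\sG$ be a convex class whose members satisfy (U) and whose pairs satisfy (L),
with common $b$, $\cK_r$ and $\eta$. Let $\theta$ be bounded and affine on $\sG$,
and put
\[
 \Omega_{n,\lambda}=\sup\big\{\theta(G)-\theta(G'):\ G,G'\in\sG,\
 nD^2_\lambda(G,G')\le1\big\}.
\]
Then $\cR_{n,\lambda}[\theta;\sG]\asymp\Omega_{n,\lambda}$ for $n\ge J$, with
constants that do not depend on $\theta$. The upper bound is attained by an
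estimator of the form $\theta_0+\sum_{j\le J}\tilde M_j(F_j)$.
\end{theorem}

\section{Estimation of continuous functionals}\label{sec:functionals}

In this section neither (U) nor (L) is assumed, and $\theta$ is any continuous
function on $\Gall$. Write $G\sim_kG'$ if $W_j(G)=W_j(G')$ for all $j\le k$, and
define
\[
 \omega_k=\omega_k(\theta)=\tfrac12\sup\{\theta(G)-\theta(G'):\ G\sim_kG'\},
 \qquad k\ge1 .
\]
This quantity does not involve $\ell$. Let $\cP_k$ be the space of functions
\[
 x\mapsto f_0+\sum_{j=1}^k\ \sum^{\neq}_{i_1,\dots,i_j}
 f_j\big((a_{i_1},s_{i_1}),\dots,(a_{i_j},s_{i_j})\big),
\]
where $f_0\in\bR$ and $f_j$ is continuous with compact support in $E^j$. These are
the sums of $k$-wise interactions. They are continuous on $\cX$.

\subsection{Estimator construction}

\begin{lemma}\label{lem:ident}
(a) $G\sim_kG'$ if and only if $M_j(G)=M_j(G')$ for all $j\le k$.

(b) If $\theta(G)=\int\phi\,\rd G$ with $\phi$ continuous on $\cX$, then
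$\omega_k=\inf_{p\in\cP_k}\max_{x\in\cX}|\phi(x)-p(x)|$.
\end{lemma}

\begin{proof}
(a) The measure $M_j$ is a mixture of forward time shifts of $W_j$, restricted to
$E^j$. This gives one implication. Conversely, let $M_j(G)=M_j(G')$. Write the $j$
times as $y+u\one$, where $u$ is their maximum and $\one=(1,\dots,1)$. A shift
changes only $u$. Take a bounded function $\psi$ of $y$ and the arcs, and let $\nu$
be the image of $\psi\cdot(W_j(G)-W_j(G'))$ under $u$. Then $\ell*\nu=0$ on $[0,T)$.
Hence the convolution of $\ell$ with $u\mapsto\nu[0,u]$ also vanishes there.
Titchmarsh's theorem \cite{Titchmarsh} states that if $f*g=0$ a.e.\ on $[0,T]$ for
integrable $f,g$, then $f=0$ a.e.\ on $[0,t_1]$ and $g=0$ a.e.\ on $[0,t_2]$ with
$t_1+t_2\ge T$. By Assumption~\ref{as:1}(b), $\nu=0$. Since $\psi$ is arbitrary,
$W_j(G)=W_j(G')$.

(b) By the Hahn--Banach and Riesz theorems, the distance from $\phi$ to $\cP_k$ is
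the maximum of $\int\phi\,\rd\nu$ over signed measures of norm at most one that
annihilate $\cP_k$. As $\cP_k$ contains the constants, these are exactly the
measures $(G-G')/2$ with $G\sim_kG'$.
\end{proof}

Fix $k$ and $\varepsilon>0$. The pairs with
$|\theta(G)-\theta(G')|\ge2\omega_k+2\varepsilon$ form a compact set. By
Lemma~\ref{lem:ident}(a), each such pair is separated by a map
$G\mapsto\int F\rd M_j(G)$ with $j\le k$ and $F$ continuous of compact support.
These maps are continuous in $G$. By compactness there are finitely many of them,
say $m_1,\dots,m_q$, and a number $\delta>0$ such that
\begin{equation}\label{eq:separate}
 \max_l|m_l(G)-m_l(G')|\le\delta\quad\Longrightarrow\quad
 |\theta(G)-\theta(G')|\le2\omega_k+2\varepsilon .
\end{equation}
For $n\ge k$, estimate each $m_l(G)$ by the corresponding statistic $\tilde m_l$ of
Proposition~\ref{prop:cumulant}. Let $\tilde\theta$ be the midpoint between the
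smallest and largest values of $\theta$ on the set
\[
 \{G:\ \max_l|m_l(G)-\tilde m_l|\le\delta/2\}.
\]
If this set is empty, or if $n<k$, let $\tilde\theta$ be a fixed value of $\theta$.

\subsection{Upper and lower bounds on the risk}

\begin{theorem}\label{th:main}
Let $\theta$ be continuous on $\Gall$, $k\ge1$ and $\varepsilon>0$. There is a
constant $C$ such that for all $n\ge1$ and $\lambda\ge1$
\begin{equation}\label{eq:main}
 \omega_k-\varepsilon-C\Big(\frac n{\lambda^{k-1}}\Big)^{1/2}
 \;\le\;\cR_{n,\lambda}[\theta;\Gall]\;\le\;
 \omega_k+\varepsilon+C\Big(\frac{\lambda^{k-2}}n\Big)^{1/2}.
\end{equation}
The upper bound is attained by $\tilde\theta$. If $\omega_k>0$, then also
\begin{equation}\label{eq:main2}
 \cR_{n,\lambda}[\theta;\Gall]\ge c\min\big\{1,(\lambda^{k-1}/n)^{1/2}\big\}.
\end{equation}
\end{theorem}

Applying the theorem with $k$ and with $k-1$ gives the following statements.

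\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] If $n/\lambda^{k-2}\to\infty$ and $n/\lambda^{k-1}\to0$, then
$\cR_{n,\lambda}[\theta;\Gall]\to\omega_k$.
\item[(b)] Let $k$ be the least positive integer with $\omega_k=0$. Then
$\cR_{n,\lambda}[\theta;\Gall]\to0$ as $\lambda\to\infty$ if and only if
$n/\lambda^{k-2}\to\infty$.
\item[(c)] If $k\ge2$ and $\omega_k<\delta<\omega_{k-1}$, the least $n$ with
$\cR_{n,\lambda}[\theta;\Gall]\le\delta$ satisfies $n\asymp\lambda^{k-2}$.
\end{itemize}
\end{corollary}

\begin{remark}
For one queue with monitored departures, $W_1$ determines the service time
distribution on $[0,T)$. Every continuous functional of this restriction has
$\omega_1=0$, so one period suffices as $\lambda\to\infty$. This agrees with
\cite[Remark~2]{GK}. Example~\ref{ex:deadlines} shows that the property already
fails for two queues in series.
\end{remark}

\begin{remark}
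The profile affects the constant $C$ but not the limit. In particular, no
condition on the zeros of its Laplace transform is needed.
\end{remark}

\section{Estimation of the joint service time density}\label{sec:density}

Consider $d\ge1$ nodes in series with $m_v=0$ and with all arcs $a_0,\dots,a_d$
monitored. Let $g$ be the density of $(s_1,\dots,s_d)$. The joint density of the
service times is $g$ evaluated at their partial sums. We estimate
$\theta(G)=g(x_0)$ at a point with $0<x_{0,1}<\dots<x_{0,d}<T$.

Fix $\beta,A,b>0$ and a ball around $x_0$ inside the region $0<s_1<\dots<s_d<T$.
Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. The class
$\sG_\beta$ consists of the laws on the full route that satisfy (U) and the
following condition: on the ball, the partial derivatives of $g$ of order
$\lfloor\beta\rfloor$ exist and are H\"older with exponent
$\beta-\lfloor\beta\rfloor$ and constant $A$.

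\begin{assumption}\label{as:2}
The profile extends to a nonnegative function on $[0,\infty)$ whose Laplace
transform $\widehat\ell$ converges at some $\sigma>0$. For some $\gamma>0$,
\[
 c|z|^{-\gamma}\le|\widehat\ell(z)|\le C|z|^{-\gamma},\qquad {\rm Re}(z)\ge\sigma .
\]
\end{assumption}

This is a two-sided form of the condition in \cite{GK}. For large $\sigma$ it holds
with $\gamma=1$ for the profiles $1$, $1+\sin t$ and $e^t$, and with $\gamma=p+1$
for $t^p$, $p\ge0$.

\subsection{Estimator construction}

Let $K$ be a smooth function supported in $[-1,1]^d$, with integral one and
vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$. Put
$K_h(s)=h^{-d}K((s-x_0)/h)$ and $t_*=(T-x_{0,d})/2$. We take $h\le h_0$, where
$h_0<\min\{1,t_*\}$ is so small that the support of $K_{h_0}$ lies well inside the
ball.

The first estimator uses all $d+1$ transitions. It is $\tilde M_{d+1}(F_h)$, where
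$F_h$ is supported on the arcs $(a_0,\dots,a_d)$ and
\[
 F_h(t_0,\dots,t_d)=\frac{{\bf 1}\{t_0<t_*\}}{\int_0^{t_*}\ell}\,
 K_h(t_1-t_0,\dots,t_d-t_0).
\]
The second estimator omits the arrival and removes the arrival time by
deconvolution, as in \cite{GK}. It is $\tilde M_d(L_h)$, where $L_h$ is supported
on the arcs $(a_1,\dots,a_d)$ and, for $t\in\bR^d$,
\begin{equation}\label{eq:L}
 L_h(t)=\frac1{2\pi}\int_{\bR}
 \frac{\kappa_h(t,\sigma+i\xi)}{\widehat\ell(\sigma+i\xi)}\,\rd\xi,\qquad
 \kappa_h(t,z)=\int_{\bR}e^{zu}K_h(t+u\one)\,\rd u .
\end{equation}

\subsection{Upper and lower bounds on the risk}

\begin{theorem}\label{th:tandem}
Under Assumption~\ref{as:2}, for all $n\ge1$ and $\lambda\ge1$,
\[
 \cR_{n,\lambda}[\theta;\sG_\beta]\asymp\min\bigg\{1,\
 \Big(\frac{\lambda^{d-1}}n\Big)^{\frac\beta{2\beta+d}},\
 \Big(\frac{\lambda^{d-2}}n\Big)^{\frac\beta{2\beta+2\gamma+d}}\bigg\}.
\]
The last two rates are attained by $\tilde M_{d+1}(F_h)$ and $\tilde M_d(L_h)$
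respectively.
\end{theorem}

\begin{remark}
Deconvolving the arrival profile saves one order of cumulants, and hence a factor
$\lambda$, at the price of the ill-posedness $\gamma$. For $n=\lambda^a$ with
$a>d-2$, it is the better method exactly when $a<d-1+(2\beta+d)/(2\gamma)$. At a
fixed load, $\gamma$ does not affect the minimax rate.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Meeting deadlines]\label{ex:deadlines}
Take the tandem network of Section~\ref{sec:density}, with any profile, and times
$0<u_1<u_1'<\dots<u_d<u_d'<T$. Let $f_j$ be continuous, with values in $[0,1]$,
equal to $1$ on $[0,u_j]$ and to $0$ on $[u_j',\infty)$. The score $z_j=f_j(s_j)$
records whether the customer leaves node $j$ on time. It is $0$ if the customer
never leaves. Let $\Phi$ be a Boolean function of $d$ bits, extended multilinearly
to $[0,1]^d$, and let $\theta(G)=\int\Phi(z)\,\rd G$. Then
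\begin{equation}\label{eq:degree}
 \omega_k=\min_{\deg p\le k}\ \max_{z\in\{0,1\}^d}|\Phi(z)-p(z)| .
\end{equation}
Indeed, a multilinear polynomial of degree $k$ in the scores belongs to $\cP_k$,
and its distance from $\Phi$ is largest at a vertex of the cube. Conversely, on the
$2^d$ itineraries with $s_j\in\{u_j,u_j'\}$ each event depends on at most one bit,
so every element of $\cP_k$ is a polynomial of degree at most $k$ there.
Lemma~\ref{lem:ident}(b) gives \eqref{eq:degree}.

The exponent in Corollary~\ref{cor:main}(c) is thus the approximate degree of
$\Phi$ minus two. Consider the fraction of customers who meet all deadlines,
$\Phi=z_1\cdots z_d$. Consistent estimation requires exactly $n\gg\lambda^{d-2}$.
On the other hand, the approximate degree of this function is of order $\sqrt d$
\cite{NS}. So a fixed accuracy in $(0,\frac12)$ takes $\lambda^{\Theta(\sqrt d)}$
periods. For the fraction who meet a majority of the deadlines it takes
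$\lambda^{\Theta(d)}$ periods, by \cite{Paturi}.
\end{example}

\begin{example}[Route probabilities]\label{ex:routes}
Let the network be feedforward with $m_v=0$, and let $\ell$ vanish on $(T-S,T]$ for
some $S\in(0,T)$. Let $\sG$ consist of all laws with routes in a given finite set
and with all $s_i\le S$. Let $\theta(G)$ be the mean of a nonconstant function
$\phi$ of the route, and let $z(r)\in\{0,1\}^{\cA_0}$ indicate the monitored arcs
on $r$. Suppose that $\phi(r)=p(z(r))$ for some polynomial $p$, and let $k$ be the
least possible degree. Then
\[
 \cR_{n,\lambda}[\theta;\sG]\asymp\min\{1,(\lambda^{k-2}/n)^{1/2}\}.
\]
For the upper bound take $p$ multilinear. Apply Proposition~\ref{prop:cumulant} to
each monomial, with $F$ the indicator of its arcs divided by $\int_0^T\ell$. This
estimator uses only the total link counts, so time stamps do not improve the rate.

For the lower bound choose a signed measure $\nu$ on routes that annihilates the
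polynomials of degree below $k$, but not $\phi$. Assign to the nodes disjoint
intervals in $(0,S)$, in topological order. Under $G$ let the route be uniform, and
let the departure epochs from its nodes be independent and uniform on their
intervals. Obtain $G'$ by adding $\varepsilon\nu$, with epochs independent and
uniform on the middle halves of the intervals. For small $\varepsilon$ the pair
satisfies (L), and $\Delta_j=0$ for $j<k$. Hence
$H_n^2\le Cn\varepsilon^2\lambda^{2-k}$. It remains to take
$\varepsilon=c\min\{1,(\lambda^{k-2}/n)^{1/2}\}$ in \eqref{eq:twopoint} below.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:cumulant}}

It suffices to treat one group of $j$ periods. The measure $Z$ in \eqref{eq:good}
is the sum of $\zeta^lw$ over the points $(w,l)$ of a Poisson process, whose
intensity is $\lambda P_G$ for each $l=1,\dots,j$. Let each of $Z_1,\dots,Z_q$ be
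$Z$ or its conjugate $\bar Z$. The moment--cumulant formula gives
\begin{equation}\label{eq:partition}
 \bE_G[Z_1\otimes\dots\otimes Z_q]=\sum_\pi\ \bigotimes_{I\in\pi}
 \Big(\lambda\sum_{l=1}^j\zeta^{l\,e(I)}\int w^{\otimes I}P_G(\rd w)\Big).
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,q\}$, and $e(I)$ is the number of
unconjugated minus the number of conjugated factors in the block $I$. A block
vanishes unless $j$ divides $e(I)$. For $q=j$ and no conjugates, only the one-block
partition remains. Off the diagonals it equals $j\lambda M_j(G)$, which proves
unbiasedness.

For the variance take $q=2j$, with $j$ conjugates. If $j\ge2$, blocks of size one
vanish, so each remaining partition has at most $j$ blocks. If $j=1$, the partition
into two blocks is the squared mean, and only the one-block partition enters the
variance. In either case each term carries a factor of at most $C\lambda^j$.

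In each term use $|F(e)F(e')|\le\frac12(F(e)^2+F(e')^2)$, and integrate out the $j$
variables on which the integrand does not depend. This costs a constant, because
$w(E)\le J$ and $P_G$ has mass $\int_0^T\ell$. Since $F$ vanishes on the diagonals,
what remains is the integral of $F^2$ against a product of measures $M_i(G)$. These
have bounded mass, which gives the first bound.

Under (U) they also have bounded densities with respect to $\mu^{\otimes i}$. To
see this, fix the initial part of the route up to the last of the $i$ events. There
are finitely many choices. The real times of its events have density at most
$\max\{1,b\}\,\ell(t_0)$, and those that are integrated out lie in $[0,T)$. This
gives the second bound. The same estimates give the integrability needed for
$F\in L_2$. \qed

\subsection{Auxiliary results}

We use the standard facts that $H_n^2\asymp\min\{1,nH_1^2\}$, that
$H_n^2\le nH_1^2$, and that for $G,G'\in\sG$
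\begin{equation}\label{eq:twopoint}
 \cR_{n,\lambda}[\theta;\sG]\ge\tfrac12|\theta(G)-\theta(G')|\,\big(1-H_n(G,G')\big).
\end{equation}
The last bound holds because the sum of the two mean squared errors is at least
$\frac12|\theta(G)-\theta(G')|^2(1-{\rm TV})$, and the total variation distance
${\rm TV}$ is at most $H_n$.

For a signed measure $\nu$ and a probability measure $\Pi$, let $\|\nu\|_\Pi$ be
the $L_2(\Pi)$ norm of $\rd\nu/\rd\Pi$. By Jensen's inequality, this norm does not
increase when the same Markov kernel is applied to $\nu$ and $\Pi$. In particular,
it does not increase under a common mapping or a common convolution.

Let $\cC$ be a finite set. Let $\cB$ be a family of nonempty subsets of $\cC$, of
size at most $J$, that cover $\cC$, and put $\cB_0=\cB\cup\{\emptyset\}$. Let $X_B$,
$B\in\cB$, be independent Poisson variables with mean $\Lambda\ge\Lambda_0>0$. Put
$N=\sum_BX_B1_B$, where $1_B\in\{0,1\}^\cC$ is the indicator of $B$, and let $p$ be
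the probability mass function of $N$. In the next two lemmas $C$ depends only on
$\cB$ and $\Lambda_0$.

\begin{lemma}\label{lem:lattice}
For $y\in\bR^{\cB_0}$ and $U\subset\cC$ put $y[U]=\sum_{B\supset U}y_B$. Then
\begin{equation}\label{eq:lattice}
 \bE\bigg(\sum_{B\in\cB_0}y_B\frac{p(N-1_B)}{p(N)}\bigg)^2
 \le C\sum_{U\subset\cC}\Lambda^{-|U|}\,y[U]^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $V_i=\{y:\ y[U]=0\text{ for all }|U|<i\}$. By downward induction on $|B|$, the
numbers $y[U]$ determine $y$. Hence $V_{J+1}=\{0\}$.

$1^0$. Fix $y\in V_i$. Consider the polynomial $R^0(t)=y_\emptyset+\sum_By_Bt_B$ in
the variables $t=(t_B)_{B\in\cB}$. For $v\in\bR^\cC$ put
$t(v)=(e^{\langle1_B,v\rangle})_{B\in\cB}$. As a function of $B$, the power
$\langle1_B,v\rangle^l$ is a combination of the indicators ${\bf 1}\{B\supset U\}$
with $|U|\le l$. Hence $R^0(t(v))=O(|v|^i)$ as $v\to0$. We claim that there is a
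polynomial $R$ with
\begin{equation}\label{eq:ideal}
 R(t(v))=R^0(t(v))\ \text{ for all }v,\qquad
 R(t)=\sum_{|\alpha|\ge i}c_\alpha(t-\one)^\alpha .
\end{equation}

Suppose that $R$ has the first property, and that its lowest nonzero homogeneous
part $R_l$ in the variables $t-\one$ has degree $l<i$. Since $R(t(v))=O(|v|^i)$,
the form $R_l$ vanishes on the subspace
$\{(\langle1_B,v\rangle)_B:\ v\in\bR^\cC\}$. In particular $l\ge1$. The orthogonal
complement of this subspace is spanned by integer vectors $e$ with
$\sum_Be_B1_B=0$. Therefore
\[
 R_l(u)=\sum_e\langle e,u\rangle S_e(u),
\]
a finite sum in which each $S_e$ is homogeneous of degree $l-1$. Let $e^+$ and
$e^-$ be the positive and negative parts of $e$. The polynomial $t^{e^+}-t^{e^-}$
vanishes at every point $t(v)$, and it equals $\langle e,t-\one\rangle$ plus terms
of higher degree. Subtracting $\sum_e(t^{e^+}-t^{e^-})S_e(t-\one)$ from $R$
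preserves the first property and raises the lowest degree. Starting from $R^0$, we
obtain \eqref{eq:ideal} in at most $i$ steps.

$2^0$. Let $\Pi$ be the law of $X=(X_B)$. Let $\nu_\alpha$ be the signed measure
with generating function $(t-\one)^\alpha\prod_Be^{\Lambda(t_B-1)}$. Its density
with respect to $\Pi$ is a product of Charlier polynomials, and
$\|\nu_\alpha\|^2_\Pi=\alpha!\,\Lambda^{-|\alpha|}$. (Expand in $a$ and $a'$ the
identity $\sum_m\pi_{\Lambda+a}(m)\pi_{\Lambda+a'}(m)/\pi_\Lambda(m)=e^{aa'/\Lambda}$
for the Poisson probabilities $\pi_\Lambda$.)

By \eqref{eq:ideal}, the map $X\mapsto N$ sends $\sum_\alpha c_\alpha\nu_\alpha$ to
$\sum_By_B\,p(\cdot-1_B)$. The norm does not increase under this map, so the left
side of \eqref{eq:lattice} is at most $C(y)\Lambda^{-i}$. Applying this to a basis
of $V_i$ gives the bound $C|y|^2\Lambda^{-i}$ for all $y\in V_i$.

$3^0$. For general $y$ write $y=\sum_{i=0}^Jy^{(i)}$, where $y^{(i)}$ lies in the
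orthogonal complement of $V_{i+1}$ in $V_i$. The quadratic form
$\sum_{|U|\le i}y[U]^2$ has kernel $V_{i+1}$, so it is at least $c|y^{(i)}|^2$. The
left side of \eqref{eq:lattice} is therefore at most
$C\sum_i\Lambda^{-i}\sum_{|U|\le i}y[U]^2$. Since $\Lambda\ge\Lambda_0$, the lemma
follows.
\end{proof}

Now let the elements of $\cC$ be disjoint subsets of $E$, called cells, each with a
probability measure $\mu_A$. For $B\subset\cC$, regard
$\mu_B=\bigotimes_{A\in B}\mu_A$ as the law of a configuration with one point in
each cell of $B$. In particular, $\mu_\emptyset$ is the unit mass at the empty
configuration. Let $\Pi_*$ be the law of the sum of the points of a Poisson process
with intensity $\Lambda\sum_{B\in\cB}\mu_B$. Convolution refers to addition of
configurations.

\begin{lemma}\label{lem:cells}
Let $q=\sum_{B\in\cB_0}q_B\mu_B$ with $q_B\in L_2(\mu_B)$, and put
$Q_U=\sum_{B\supset U}\int q_B\,\rd\mu_{B\setminus U}$. Then
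\[
 \|q*\Pi_*\|^2_{\Pi_*}\le C\sum_{U\subset\cC}\Lambda^{-|U|}\|Q_U\|^2_{L_2(\mu_U)} .
\]
\end{lemma}

\begin{proof}
$1^0$. Under $\Pi_*$ the cell counts are distributed as $N$. Given $N$, the points
are independent, with law $\mu_A$ in cell $A$. For $S\subset\cC$, let $Y_S$ be the
set of ways to choose one point from each cell of $S$. It has
$N_S=\prod_{A\in S}N_A$ elements.

The measure $(q_B\mu_B)*\Pi_*$ is obtained by adding one point to each cell of $B$.
Symmetrizing over which points were added, we find that its density with respect
to $\Pi_*$ is
\[
 \rho_B(N)\,\frac1{N_B}\sum_{e\in Y_B}q_B(e),\qquad
 \rho_B(N)=\frac{p(N-1_B)}{p(N)} .
\]
Note that $p(N-1_B)>0$ implies $p(N)>0$ and $N_B>0$. Terms with an empty sum are
read as zero.

Take the Hoeffding decomposition $q_B=\sum_{S\subset B}q_{B,S}$. The component
$q_{B,S}$ depends only on the points in the cells of $S$, and has mean zero in each
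of them. The density of $q*\Pi_*$ becomes
\[
 \sum_{S\subset\cC}\frac1{N_S}\sum_{e\in Y_S}f_S(e;N),\qquad
 f_S(e;N)=\sum_{B\supset S}q_{B,S}(e)\rho_B(N).
\]
Given $N$, the summands for distinct pairs $(S,e)$ are orthogonal, since some point
enters one of them and not the other. Hence
\begin{equation}\label{eq:exact}
 \|q*\Pi_*\|^2_{\Pi_*}=\sum_{S\subset\cC}\bE\bigg[
 \frac{{\bf 1}\{N_S>0\}}{N_S}\,\|f_S(\cdot\,;N)\|^2_{L_2(\mu_S)}\bigg].
\end{equation}

$2^0$. Let $\mathcal E$ be the event that $N_A\ge\Lambda/2$ for all $A\in\cC$. On
$\mathcal E$ we have $N_S^{-1}\le C\Lambda^{-|S|}$. Apply Lemma~\ref{lem:lattice}
for each fixed $e$, with $y_B=q_{B,S}(e){\bf 1}\{B\supset S\}$, and integrate over
$e$. The contribution of $\mathcal E$ to \eqref{eq:exact} is at most
\[
 C\sum_{S,U}\Lambda^{-|S|-|U|}\,
 \Big\|\sum_{B\supset S\cup U}q_{B,S}\Big\|^2_{L_2(\mu_S)} .
\]
The function inside the norm is the Hoeffding component of $Q_{S\cup U}$ indexed by
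$S$. Its norm is thus at most $\|Q_{S\cup U}\|$. Also
$\Lambda^{-|S|-|U|}\le C\Lambda^{-|S\cup U|}$. This contribution therefore obeys
the asserted bound.

$3^0$. Chernoff's inequality gives $\bP(\mathcal E^c)\le|\cC|e^{-\Lambda/8}$. For
$B\in\cB$ we have $\rho_B(N)=\bE[X_B\mid N]/\Lambda$, and $\rho_\emptyset=1$. So
$\bE\rho_B(N)^4\le C$. By the Cauchy--Schwarz inequality, the contribution of
$\mathcal E^c$ is at most $Ce^{-\Lambda/16}\sum_B\|q_B\|^2$. The identity
\[
 q_U=Q_U-\sum_{B\supsetneq U}\int q_B\,\rd\mu_{B\setminus U},\qquad U\in\cB_0,
\]
and downward induction give $\sum_B\|q_B\|^2\le C\sum_U\|Q_U\|^2$. Finally,
$e^{-\Lambda/16}\le C\Lambda^{-|U|}$ for each $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hellinger}}

It suffices to treat $n=1$.

(a) Fix $j\le J$, and consider the statistic $\Gamma_j(\Delta_j)$ based on $j$
periods. Its means under $G$ and $G'$ differ by $\delta=\|\Delta_j\|^2$, and both
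variances are at most $v=C\lambda^{j-2}\|\Delta_j\|^2$. Centre the statistic at the
midpoint of the two means and apply the Cauchy--Schwarz inequality. This gives
$\delta^2\le H_j^2\,(4v+\delta^2)$. Hence
\[
 jH_1^2\ge H_j^2\ge c\min\{1,\lambda^{2-j}\|\Delta_j\|^2\}.
\]
Taking the maximum over $j$ proves (a).

(b) $1^0$. We first reduce to cells. Put $G_u=(1-u)G+uG'$ for $0\le u\le1$.
Partition $[0,\infty)$ into half-open intervals of a common length below $\eta/2$,
in such a way that $T$ is an endpoint. Describe a customer with route
$r=(a_0,\dots,a_d)$ by the real times $t_i=\tau+s_i$. Call a box
$\{r\}\times I_0\times\dots\times I_d$ of partition intervals \emph{active} if
$I_0\subset[0,T)$, $\int_{I_0}\ell>0$, and the box contains a point with
$(t_i-t_0)_{i\ge1}\in\cK_r$.

There are finitely many active boxes, and they carry the difference between the
intensities under $G'$ and $G$. Every point of an active box has
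$(t_i-t_0)_{i\ge1}\in\cK_r^\eta$. In particular its times are strictly increasing,
so $I_0,\dots,I_d$ are distinct. By (L), on an active box the intensity under $G_u$
is at least $\lambda b^{-1}\ell(t_0)\,\rd t_0\cdots\rd t_d$.

To an active box associate the set $B$ of those cells $\{a_i\}\times I_i$ that are
contained in $E$. Let $\cB$ be the family of nonempty sets obtained in this way,
$\cC$ their union, and $\mu_A$ the normalized restriction of $\mu$ to the cell $A$.
(If $\cB$ is empty, then $P_G=P_{G'}$ and there is nothing to prove.) Integrating
out the unobserved times, we get
\begin{equation}\label{eq:minor}
 P_{G_u}\ge\Lambda_0\sum_{B\in\cB}\mu_B,\qquad
 q:=P_{G'}-P_G=\sum_{B\in\cB_0}q_B\mu_B ,
\end{equation}
with bounded $q_B$ and a constant $\Lambda_0>0$.

The measure $q$ has total mass zero, so $Q_\emptyset=0$. For
$U=\{A_1,\dots,A_j\}$, the restriction of $M_j(G')-M_j(G)$ to
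$A_1\times\dots\times A_j$ is $Q_U\mu_U$. Since the finitely many numbers $\mu(A)$
are positive,
\begin{equation}\label{eq:QD}
 \sum_{|U|=j}\|Q_U\|^2_{L_2(\mu_U)}\le C\|\Delta_j\|^2 .
\end{equation}

$2^0$. The law $\Pi_u=\Pi_{G_u}$ is the convolution exponential of
$\lambda(P_G+uq)$, multiplied by $\exp(-\lambda\int_0^T\ell)$. Hence $u\mapsto\Pi_u$
is continuously differentiable in total variation, with derivative
$\dot\Pi_u=\lambda\,q*\Pi_u$.

Take $\Lambda=\Lambda_0\lambda$. By \eqref{eq:minor} and the superposition theorem,
$\Pi_u=\Pi_**\Pi'_u$ for a probability measure $\Pi_u'$. Convolution with $\Pi_u'$
does not increase the norm. Lemma~\ref{lem:cells} and \eqref{eq:QD} therefore give
\[
 \|\dot\Pi_u\|^2_{\Pi_u}\le\lambda^2\|q*\Pi_*\|^2_{\Pi_*}
 \le C\sum_{j=1}^J\lambda^{2-j}\|\Delta_j\|^2 .
\]
Finally, $H(\Pi_0,\Pi_1)\le\frac12\int_0^1\|\dot\Pi_u\|_{\Pi_u}\rd u$. To see this,
let $p_u$ be the density of $\Pi_u$ with respect to $\Pi_{1/2}$, which dominates
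the whole path. Integrate the derivative of $\sqrt{p_u+\epsilon}$ over $u$, apply
Minkowski's inequality, and let $\epsilon\to0$. This proves (b). \qed

\subsection{Proof of Theorem~\ref{th:convex}}

Write $\Omega=\Omega_{n,\lambda}$.

$1^0$. Take a pair with $nD^2_\lambda\le1$ and $\theta(G)-\theta(G')\ge\Omega/2$.
Replace $G'$ by $G+c(G'-G)$. For a small constant $c$,
Theorem~\ref{th:hellinger}(b) gives $H_n\le1/2$. The lower bound follows from
\eqref{eq:twopoint}.

$2^0$. Let $\mathcal H$ be the Hilbert space of sequences $y=(y_1,\dots,y_J)$ with
norm $|y|^2=n\sum_j\lambda^{2-j}\|y_j\|^2$. Let $m(G)\in\mathcal H$ be the sequence
of densities of the $M_j(G)$. The set
\[
 \mathcal D=\{(m(G)-m(G'),\,\theta(G)-\theta(G')):\ G,G'\in\sG\}
\]
is convex and contains the origin. By scaling, $t\le\Omega\max\{1,|y|\}$ for all
$(y,t)\in\mathcal D$. So $\mathcal D$ is disjoint from the open convex set
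$\{t>\Omega(1+|y|)\}$. A separating hyperplane cannot be vertical, because this set
projects onto $\mathcal H$. We obtain a linear functional $f$ of norm at most
$\Omega$ such that $t-f(y)\le\Omega$ on $\mathcal D$.

It follows that $|\theta(G)-\theta_0-f(m(G))|\le\Omega/2$ on $\sG$ for some
constant $\theta_0$. Moreover, $f(y)=\sum_j\int F_jy_j\,\rd\mu^{\otimes j}$ with
$n^{-1}\sum_j\lambda^{j-2}\|F_j\|^2\le\Omega^2$. By Proposition~\ref{prop:cumulant},
the estimator $\theta_0+\sum_j\tilde M_j(F_j)$ has bias at most $\Omega/2$ and
standard deviation at most $C\Omega$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

$1^0$. We begin with the upper bound. If $n<k$, then $k\ge2$ and
$\lambda^{k-2}/n\ge1/k$, so the bound holds because $\theta$ is bounded. Let
$n\ge k$. By Proposition~\ref{prop:cumulant} and Chebyshev's inequality, the event
$\max_l|\tilde m_l-m_l(G)|\le\delta/2$ fails with probability at most
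$C\lambda^{k-2}/n$, uniformly in $G$. On this event, \eqref{eq:separate} gives
$|\tilde\theta-\theta(G)|\le\omega_k+\varepsilon$. Off it the error is bounded by a
constant. This proves the upper bound.

$2^0$. For the lower bounds we smooth a pair $G\sim_kG'$ so that (L) holds and the
relation $\sim_k$ is kept. By Assumption~\ref{as:1}(a), the nodes with $m_v=0$ can
be given ranks in $\{1,\dots,|V|\}$ that increase strictly along arcs between such
nodes. Give all other nodes, and $0$, the rank zero. Let $\varrho(a)$ be the rank
of the tail of the arc $a$.

Fix a small $\epsilon\in(0,1/T)$. From an itinerary delete the events with
$s_i>1/\epsilon$. For the remaining $i\ge1$ replace $s_i$ by
\[
 s_i'=(1+\epsilon)s_i+\epsilon^2\big(\varrho(a_i)+\xi_i\big),
\]
where the $\xi_i$ are independent and uniform on $[0,\frac12]$. At a node with
$m_v=0$, the outgoing arc has a higher rank than the incoming arc. The new service
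time there is at least $\epsilon^2/2$. At a node with $m_v>0$ it is at least
$(1+\epsilon)m_v-\epsilon^2(|V|+1)$, which exceeds $m_v+\epsilon^2/2$ for small
$\epsilon$.

Thus the new itinerary has one of finitely many routes $r$, and lies in a compact
set $\cK_r$ in the interior of $\cX_r$. Its law has a bounded density. Denote the
resulting laws by $G_\epsilon$ and $G'_\epsilon$.

Distinct events are moved independently, and the law of each move depends only on
the arc and time of that event. No event is moved backwards, and no event with time
below $T$ is deleted. Hence $W_j(G_\epsilon)$ is determined by $W_j(G)$, and
$G_\epsilon\sim_kG'_\epsilon$.

Choose $\eta$ as in (L), and let $G^\circ$ be normalized Lebesgue measure on
$\bigcup_r\cK_r^\eta$. The laws
\[
 \bar G=(1-\epsilon)G_\epsilon+\epsilon G^\circ,\qquad
 \bar G'=(1-\epsilon)G'_\epsilon+\epsilon G^\circ
\]
satisfy (L) and $\bar G\sim_k\bar G'$. They converge weakly to $G$ and $G'$ as
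$\epsilon\to0$, because every perturbed itinerary converges to the original one. By
continuity of $\theta$, we can choose $G$, $G'$ and $\epsilon$, independently of
$n$ and $\lambda$, so that
$\theta(\bar G)-\theta(\bar G')\ge2\omega_k-2\varepsilon$.

$3^0$. For this fixed pair, $\Delta_j=0$ for $j\le k$, and the other $\Delta_j$ are
bounded. Theorem~\ref{th:hellinger}(b) gives
$H_n^2(\bar G,\bar G')\le Cn\lambda^{1-k}$. Together with \eqref{eq:twopoint}, this
proves the lower bound in \eqref{eq:main}.

If $\omega_k>0$, take $\varepsilon=\omega_k/2$ and cut the segment from $\bar G$ to
$\bar G'$ into $m$ equal parts. On one of them $\theta$ changes by at least
$\omega_k/m$. Its endpoints satisfy (L) with the same constants, so for them
$H_n^2\le Cn\lambda^{1-k}/m^2$. Take $m=\lceil2(Cn\lambda^{1-k})^{1/2}\rceil$. Then
$H_n\le1/2$, and \eqref{eq:twopoint} yields \eqref{eq:main2}. \qed

\subsection{Proof of Theorem~\ref{th:tandem}}

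Let $\partial=\partial_1+\dots+\partial_d$ denote differentiation along $\one$, and
fix an integer $m>\gamma+1$. Put
\[
 h_1=(\lambda^{d-1}/n)^{1/(2\beta+d)},\qquad
 h_2=(\lambda^{d-2}/n)^{1/(2\beta+2\gamma+d)} .
\]
Since $|g(x_0)|\le b$, the risk is bounded. For the upper bounds we may therefore
suppose that the bandwidth in question is at most $h_0$. After decreasing $h_0$,
this also ensures that $n$ is at least the order of the cumulant used.

$1^0$. By construction, $\int F_h\,\rd M_{d+1}(G)=\int K_hg$. By Taylor's formula
this differs from $g(x_0)$ by at most $Ch^\beta$. Also $\|F_h\|^2\le Ch^{-d}$. By
Proposition~\ref{prop:cumulant} the variance is at most $C\lambda^{d-1}/(nh^d)$.
The choice $h=h_1$ gives risk at most $Ch_1^\beta$.

$2^0$. Integration by parts shows that the integral \eqref{eq:L} converges
absolutely. Since $\kappa_h(t+\tau\one,z)=e^{-z\tau}\kappa_h(t,z)$, Fubini's
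theorem and Fourier inversion give
\[
 \int_0^\infty\ell(\tau)L_h(s+\tau\one)\,\rd\tau
 =\frac1{2\pi}\int_\bR\kappa_h(s,\sigma+i\xi)\,\rd\xi=K_h(s).
\]
If $\max_it_i\ge T$, then $K_h(t+u\one)=0$ for all $u\ge0$. In this case
$\kappa_h(t,z)=O(|z|^{-m})$ uniformly in ${\rm Re}(z)\ge\sigma$. Moving the line of
integration in \eqref{eq:L} to the right shows that $L_h(t)=0$. So the restriction
to the observation window loses nothing, and $\int L_h\,\rd M_d(G)=\int K_hg$.

Next apply Plancherel's identity on the line $t+u\one$, where $t_1=0$. By
Assumption~\ref{as:2},
$|\widehat\ell(z)|^{-2}\le Ch^{-2\gamma}(1+|hz|^{2m})$. Hence
\[
 \int e^{2\sigma u}L_h^2(t+u\one)\,\rd u\le Ch^{-2\gamma}\int e^{2\sigma u}
 \big[K_h^2+h^{2m}(\partial^mK_h)^2\big](t+u\one)\,\rd u .
\]
Integrating over $t_2,\dots,t_d$ gives $\|L_h\|^2\le Ch^{-d-2\gamma}$. The variance
is at most $C\lambda^{d-2}/(nh^{d+2\gamma})$, and $h=h_2$ gives risk at most
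$Ch_2^\beta$.

$3^0$. For the lower bound, let the service times under $G$ be independent and
uniform on $[0,S]$. Take $S>T$ so large that (U) holds with $b/2$. Then $g$ is a
positive constant on the ball. Let $\Phi$ be smooth, supported in $[-1,1]^d$, and
equal to $s_1^{m+1}s_2\cdots s_d$ near the origin. Put
\[
 \Psi=\partial_1\cdots\partial_d\Phi,\qquad \psi=\partial^m\Psi .
\]
Then $\psi(0)\ne0$, and the integral of $\psi$ in any single coordinate is zero.
Write $\psi_h(s)=\psi((s-x_0)/h)$, and define $\Psi_h$ in the same way.

Let $G'$ have density $g+\varepsilon h^\beta\psi_h$. For a small constant
$\varepsilon$ and all $h\le h_0$, the law $G'$ belongs to $\sG_\beta$, and the pair
satisfies (L) with constants independent of $h$.

A moment measure that omits one of the arcs $a_1,\dots,a_d$ is the same under $G$
and $G'$, because the corresponding coordinate is integrated out. Up to
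permutations, only the arcs $(a_0,\dots,a_d)$ and $(a_1,\dots,a_d)$ remain. For the
first, $\|\Delta_{d+1}\|^2\le C\varepsilon^2h^{2\beta+d}$. For the second,
\[
 \Delta_d(t)=\varepsilon h^\beta\int_0^\infty\ell(\tau)\psi_h(t-\tau\one)\,\rd\tau,
 \qquad \psi_h=h^m\partial^m\Psi_h .
\]
On each line parallel to $\one$ this is a convolution with $\ell$. By
Assumption~\ref{as:2},
\[
 |\widehat\ell(z)|^2|hz|^{2m}\le Ch^{2\gamma}(1+|hz|^{2m}),\qquad {\rm Re}(z)=\sigma .
\]
Apply Plancherel's identity with the weight $e^{-2\sigma t_1}$, which is bounded
below on the window. We get
\[
 \|\Delta_d\|^2\le C\varepsilon^2h^{2\beta+2\gamma}\int(\Psi_h^2+\psi_h^2)
 \le C\varepsilon^2h^{2\beta+2\gamma+d}.
\]
Theorem~\ref{th:hellinger}(b) now gives
\[
 H_n^2(G,G')\le C\varepsilon^2\,n\,h^{2\beta+d}
 \big(\lambda^{1-d}+\lambda^{2-d}h^{2\gamma}\big).
\]
For $h=\min\{h_0,h_1,h_2\}$ the right side is at most $2C\varepsilon^2$, which is
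below $1/4$ for small $\varepsilon$. The two densities differ at $x_0$ by
$\varepsilon|\psi(0)|h^\beta$, and \eqref{eq:twopoint} completes the proof. \qed

\end{document}
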